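# Uniqueness of generating Hamiltonians: the half-dimensional threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhovsky and Seyfaddini proved that a $C^0$ limit of Hamiltonian flows determines the limit of the Hamiltonians, provided these converge in $L^1_tL^\infty_x$. We replace $L^\infty_x$ by the $L^1$ norm with respect to $k$-dimensional Hausdorff content, so that their theorem is the case $k=0$. On a closed symplectic manifold of dimension $2n$, uniqueness holds if and only if $k\le n$. For $k>n$, every smooth Hamiltonian generates every smooth Hamiltonian flow. In the Sobolev scale $W^{s,p}$, uniqueness holds if and only if $sp>n$ or $s\ge1$. We also strengthen the known local, Hofer-metric and coisotropic versions of the uniqueness theorem.

## 1. Introduction

Throughout, $(M,\omega)$ is a closed connected symplectic manifold of dimension $2n$ with a fixed Riemannian metric. A smooth Hamiltonian $H:[0,1]\times M\to\mathbb R$ has flow $\phi_H^t$. It is *normalized* if each $H_t$ has mean zero. We write $\operatorname{osc}=\max-\min$, and $\|\phi\|$ for the Hofer norm of $\phi\in\operatorname{Ham}(M)$.

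### 1.1 Previous results

Let $H_i\to H$ and $K_i\to K$ be sequences of normalized smooth Hamiltonians whose flows converge uniformly to the same path of homeomorphisms. Oh and Müller [OM] asked whether $H=K$. The best previous results I know are the following.

* Viterbo [V] proved this when the Hamiltonians converge uniformly.
* Buhovsky and Seyfaddini [BS] proved it for convergence in the $L^{(1,\infty)}$ norm $\int_0^1\operatorname{osc}H_t\,dt$. They also proved a local version, extending Oh [Oh].
* On rational manifolds, Humilière, Leclercq and Seyfaddini [HLS1] replaced the $C^0$ distance between the flows by the spectral or Hofer distance. They assume uniform convergence of the Hamiltonians on a set $I\times U$, with $U$ open, and conclude that $H-K$ depends only on time there.
* The same authors [HLS2] proved a coisotropic generalization, again for uniform convergence. The limit flow moves a connected, properly embedded coisotropic submanifold along its leaves if and only if $H$ depends only on time on that submanifold.

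All these results require convergence that is uniform in the space variable. We weaken this requirement and find the point at which uniqueness fails.

### 1.2 New results

For $0\le k\le 2n$ and $f:M\to\mathbb R$, put
$$
|f|_k=\inf\Big\{\sum_l a_lr_l^{\,k}\ :\ |f|\le\sum_l a_l\mathbf 1_{B(x_l,r_l)},\ \ a_l\ge0,\ r_l>0\Big\},
$$
where the sums are countable. For an open set $U$, put $|f|_{k,U}=|\mathbf 1_Uf|_k$.

On continuous functions, $|\cdot|_k$ is a norm. It is a subadditive version of the integral of $|f|$ with respect to $k$-dimensional Hausdorff content (compare [A]). Radii may be capped at $1+\operatorname{diam}M$, so
$$
|f|_0=\sup|f|,\qquad c\|f\|_{L^1}\le |f|_{k'}\le C|f|_k\quad(k\le k').
$$
A bump function of height $1$ and radius $r$ has norm comparable to $r^k$. Thus the norms become strictly weaker as $k$ grows.

Let $I\subset(0,1)$ be an open interval. Smooth Hamiltonians $H_i$ **$k$-converge to $H$ on $I\times U$** if they form a Cauchy sequence for the seminorm $G\mapsto\int_I|G_t|_{k,U}\,dt$, and $H$ is their limit in $L^1(I\times U)$. For normalized Hamiltonians, $0$-convergence on $(0,1)\times M$ is exactly $L^{(1,\infty)}$ convergence.

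Call a conjugation-invariant norm $\nu$ on $\operatorname{Ham}(M)$ **admissible** if $\nu\le\|\cdot\|$ and every closed connected Lagrangian $L$ satisfies
$$
e_\nu(L):=\inf\{\nu(\psi):\psi L\cap L=\emptyset\}>0 .
$$
Hofer's norm is admissible on every closed $M$, by Chekanov's theorem [Ch]. The spectral norm is admissible when $M$ is symplectically aspherical or positively monotone, by Kislev and Shelukhin [KS].

**Theorem A (uniqueness).** *Let $U\subset M$ be open and connected. Let $H_i$ and $K_i$ $n$-converge on $I\times U$ to $H$ and $K$. Assume one of the following.*

*(a) For each $t\in I$, the maps $\phi^t_{H_i}$ and $\phi^t_{K_i}$ converge uniformly to the same homeomorphism.*

*(b) For some admissible $\nu$ and each $t\in I$, we have $\nu\big((\phi^t_{K_i})^{-1}\phi^t_{H_i}\big)\to0$.*

*Then $H-K$ agrees almost everywhere on $I\times U$ with a function of $t$ alone.*

*In particular, suppose that the sequences are normalized, $k$-converge on $(0,1)\times M$ for some $k\le n$, and satisfy (a) or (b) with $I=(0,1)$. Then $H=K$ almost everywhere, and $\int_0^1|H_{i,t}-K_{i,t}|_k\,dt\to0$.*

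The main theorem of [BS] is the case $k=0$. For connected $U$, part (b) extends the Hofer version of [HLS1] and removes its rationality assumption. It extends the spectral version on the manifolds covered by [KS].

The generators in Theorem A can be unbounded. For example, take a radial Hamiltonian supported in a Darboux ball, equal to $|z|^{-a}$ near the centre, with $0<a<n$. Cutting it off at radius $2^{-i}$ changes it by $O(2^{-i(n-a)})$ in $|\cdot|_n$, as one sees by summing over dyadic annuli. The flows of the cut-offs converge uniformly, because they preserve the spheres about the centre. For $a=1$, this is the flow shown in [BS, §4.4] to have no $L^{(1,\infty)}$ generator. When $n\ge2$, it has a unique normalized generator in the present sense.

The exponent $n$ is optimal. For $0<s<1$ and $1\le p<\infty$, we use the norm
$$
\|f\|_{W^{s,p}}^p=\|f\|_{L^p}^p+\iint\frac{|f(x)-f(y)|^p}{d(x,y)^{2n+sp}}\,dx\,dy,
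$$
and $W^{0,p}=L^p$.

**Theorem B (optimality).** *Let $\|\cdot\|_X$ be either $|\cdot|_k$ with $n<k\le2n$, or the $W^{s,p}$ norm with $0\le s<1$ and $sp\le n$. Let $H$ and $K$ be any two normalized smooth Hamiltonians. Then there are normalized smooth Hamiltonians $H_i$ with*
$$
\sup_t\|H_{i,t}-H_t\|_X\to0,\qquad \sup_t d_{C^0}(\phi^t_{H_i},\phi^t_K)\to0,\qquad \phi^1_{H_i}=\phi^1_K .
$$
*The same holds for the norm obtained from $|\cdot|_n$ by replacing $r^n$ with $r^n/\log(e+1/r)$.*

The next result strengthens the uniqueness direction of the coisotropic theorem of [HLS2].

**Theorem C (coisotropic version).** *Let $Y\subset M$ be a connected embedded coisotropic submanifold of dimension $n+m$, and let $U\supset Y$ be open. Let $H_i$ $m$-converge on $(0,1)\times U$. Suppose that $\phi^t_{H_i}$ converges, uniformly in time and space, to a path of homeomorphisms $\phi^t$ which map each characteristic leaf of $Y$ onto itself. Then the restrictions of $H_i$ to $(0,1)\times Y$ converge in $L^1_{\rm loc}$ to a function of $t$ alone.*

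In particular, this applies to $L^{(1,\infty)}$ convergence for every $Y$. The case $m=n$ contains the local uniqueness theorem of [BS] on connected open sets.

Say that a norm $X$ *has the uniqueness property* if the following holds. Whenever two normalized sequences are Cauchy for $\int_0^1\|G_t\|_X\,dt$ and their flows converge uniformly to the same path of homeomorphisms, their $L^1$ limits agree. Also define the right-invariant pseudo-distance
$$
d_X(\phi,\psi)=\inf\Big\{\int_0^1\|G_t\|_X\,dt:\ G\text{ normalized},\ \phi_G^1=\phi\psi^{-1}\Big\}.
$$

**Corollary D (classification).**

1. *The norm $|\cdot|_k$ has the uniqueness property if and only if $k\le n$.*
2. *For $s\ge0$ and $1\le p<\infty$, the $W^{s,p}$ norm has the uniqueness property if and only if $sp>n$ or $s\ge1$.*
3. *In both scales, $d_X$ is non-degenerate when the uniqueness property holds, and vanishes identically otherwise.*

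For $s<1$, the Sobolev embedding and [BS] give uniqueness only when $sp>2n$.

For $p=2$, $d_X$ corresponds to the right-invariant $H^{s-1}$ metric on Hamiltonian vector fields. Bauer, Harms and Preston [BHP] proved that it vanishes for $s\le\frac12$, and left the range $\frac12<s<1$ open on surfaces. Corollary D settles this range on $\operatorname{Ham}(M)$: the distance is non-degenerate in dimension $2$ and vanishes in all higher dimensions. The analogous classification for the full diffeomorphism group was completed by Jerrard and Maor [JM].

I do not claim that the exponent $m$ in Theorem C is optimal for $m<n$. Nor do I address whether a singular generator determines its flow.

### 1.3 Method and credit

For $0<k<2n$, the norm $|\cdot|_k$ is not uniformly controlled under symplectomorphisms. So the group structure used in [BS] is unavailable, and one cannot reduce to the identity flow. Instead, we test the flows on a family of Lagrangian tori. A random translate of an $n$-torus meets a ball of radius $r$ with probability $O(r^n)$. Hence $|f|_n$ controls the average of $\max|f|$ over the translates. A lower bound for the speed of a moving torus then gives uniqueness.

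Several ideas are borrowed.

* The use of Lebesgue times and of convolution comes from [BS].
* Lemma 1 is a form of an observation of Usher [U].
* Localizing by conjugation, as in the proof of Theorem C, follows [BS, HLS2].
* The commutator trick in Lemma 9 is due to Eliashberg and Polterovich [EP]. It was adapted to right-invariant metrics in [Sh, BHP].

For other symplectic phenomena involving half-dimensional sets, see [GZ, SSVZ].

Besides the two admissibility theorems, we use **Banyaga's theorem** [Ba]. In the group of compactly supported Hamiltonian diffeomorphisms of an open cube in $\mathbb R^{2n}$, the commutator subgroup is the kernel of the Calabi homomorphism $\phi^1_G\mapsto\int_0^1\!\int G_t\,\omega^n\,dt$.

We also use the following standard facts. In Darboux coordinates, Hamilton's equations are $\dot x=\partial_yG$, $\dot y=-\partial_xG$. The path $\phi_G^t\phi_{G'}^t$ is generated by $G_t+G'_t\circ(\phi_G^t)^{-1}$. The path $(\phi_G^t)^{-1}\phi^t_{G'}$ is generated by $(G'_t-G_t)\circ\phi_G^t$. Hence
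$$
\|(\phi^h_G)^{-1}\phi^h_{G'}\|\le\int_0^h\operatorname{osc}(G_s-G'_s)\,ds. \tag{1}
$$

Finally, let $T$ be a closed Lagrangian and $O\subset M$ an open set. An isotopy of $T$ that starts at the identity and has compact support in $T\cap O$ extends to a Hamiltonian isotopy supported in $O$. To see this, cut off its cotangent lift in a Weinstein neighbourhood.

## 2. The speed of a Lagrangian torus

For compact sets $A,A'$ in the same $\operatorname{Ham}(M)$-orbit, let
$$\delta(A,A')=\inf\{\|\psi\|:\psi A=A'\}.$$
This is a $\operatorname{Ham}(M)$-invariant pseudo-metric on the orbit.

**Lemma 1.** *For smooth Hamiltonians $G,G'$ and a non-empty compact set $A$,*
$$
\delta(\phi_G^hA,\phi^h_{G'}A)\le2\int_0^h\max_{\phi^s_{G'}A}|G_s-G'_s|\,ds .
$$

*Proof.* Let $w(s)$ be the maximum in the integrand; it is continuous in $s$. The sets $A_s=(\phi^s_G)^{-1}\phi^s_{G'}A$ are moved by the Hamiltonian $P_s=(G'_s-G_s)\circ\phi_G^s$, and $\max_{A_s}|P_s|=w(s)$.

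Given $\eta>0$, choose a cut-off function with values in $[0,1]$ that equals $1$ near $\{(s,x):x\in A_s\}$ and is supported in $\{(s,x):|P_s(x)|<w(s)+\eta\}$. Its product with $P$ still moves $A$ to $A_h$. So $\delta(A,A_h)\le2\int_0^h(w+\eta)\,ds$. Apply $\phi^h_G$ to both sets and let $\eta\to0$. ∎

Fix an admissible norm $\nu$ and a Lagrangian torus $T$. For $\phi\in\operatorname{Ham}(M)$, define
$$
\ell_T(\phi)=\sup_V\ \inf\{\nu(\psi):\psi\phi T\subset V\},
$$
where $V$ runs over the open neighbourhoods of $T$.

Call a sequence $\theta_i\in\operatorname{Ham}(M)$ **negligible at $T$** if either $\nu(\theta_i)\to0$, or every neighbourhood of $T$ contains $\theta_iT$ for all large $i$.

**Lemma 2.** *For $\phi,\phi',g\in\operatorname{Ham}(M)$:*

1. *$0\le\ell_T(\phi)\le\nu(\phi)$ and $\ell_{gT}(g\phi g^{-1})=\ell_T(\phi)$.*
2. *$|\ell_T(\phi)-\ell_T(\phi')|\le\|\phi^{-1}\phi'\|$.*
3. *$\ell_T(\phi\phi')\le\ell_T(\phi)+\ell_T(\phi')$.*
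4. *If $\theta_i$ is negligible at $T$, then $\ell_T(\phi)\le\liminf_i\delta(\phi T,\theta_iT)$.*

*Proof.* Items 1 and 2 follow directly from the definition, conjugation invariance, and $\nu\le\|\cdot\|$.

For item 3, fix $V$ and $\eta>0$. Choose $\psi$ with $\psi\phi T\subset V$ and $\nu(\psi)<\ell_T(\phi)+\eta$. Then choose $\psi'$ with $\psi'\phi'T\subset(\psi\phi)^{-1}V$ and $\nu(\psi')<\ell_T(\phi')+\eta$. The map $\psi\cdot\phi\psi'\phi^{-1}$ sends $\phi\phi'T$ into $V$ and has norm at most $\nu(\psi)+\nu(\psi')$.

For item 4, choose $\psi_i$ with $\psi_i\phi T=\theta_iT$ and $\|\psi_i\|\le\delta(\phi T,\theta_iT)+1/i$. In the definition of $\ell_T$, use $\theta_i^{-1}\psi_i$ if $\nu(\theta_i)\to0$, and use $\psi_i$ with $i$ large in the other case. ∎

**Proposition 3.** *Suppose that $T$ is displaced by $\phi^1_{f_0}$ for some $f_0\in C^\infty(M)$. Then there is $c>0$ such that, for every $f\in C^\infty(M)$, the limit*
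$$
\rho_T(f)=\lim_{h\to0^+}\ell_T(\phi_f^h)/h
$$
*exists and satisfies $\rho_T(f)\ge c\operatorname{osc}_Tf$. The same $c$ works for all tori Hamiltonian isotopic to $T$.*

*Proof.* **Step 1: properties of $\rho_T$.** By Lemma 2, for $\tau,h>0$,
$$
\ell_T(\phi_f^\tau)\le(\tau/h)\,\ell_T(\phi^h_f)+h\operatorname{osc}f .
$$
So the limit exists and equals $\sup_{\tau>0}\ell_T(\phi_f^\tau)/\tau$. It lies in $[0,\operatorname{osc}f]$ and is positively homogeneous in $f$.

By (1), the Hofer distance between $\phi^h_{f+f'}$ and $\phi^h_f\phi^h_{f'}$ is $O(h^2)$. Hence $\rho_T$ is subadditive.

If $f$ is constant on $T$, its flow preserves $T$, so $\rho_T(\pm f)=0$. Thus $\rho_T(f)$ depends only on $f|_T$. Every function on $T$ extends to $M$ with the same oscillation. We may therefore regard $\rho_T$ as a sublinear functional on $C^\infty(T)$ with $0\le\rho_T\le\operatorname{osc}_T$.

Lemma 2(1) gives $\rho_{gT}(f\circ g^{-1})=\rho_T(f)$. This proves the last assertion of the proposition, once $c$ is found. It also shows that $\rho_T$ is invariant under the identity component $\operatorname{Diff}_0(T)$ of the diffeomorphism group.

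Let $V$ be a neighbourhood of $T$ disjoint from $\phi^1_{f_0}T$. Any map that sends $\phi_{f_0}^1T$ into $V$ displaces $\phi_{f_0}^1T$. Therefore
$$\rho_T(f_0)\ge\ell_T(\phi_{f_0}^1)\ge e_\nu(\phi^1_{f_0}T)>0.$$

**Step 2: the lower bound.** Let $\mathcal M$ be the set of signed measures $\mu$ on $T$ such that $\int f\,d\mu\le\rho_T(f)$ for all smooth $f$. This set is convex, weak-* closed and $\operatorname{Diff}_0(T)$-invariant. Its elements have total mass zero. By Step 1 and the Hahn–Banach theorem, it contains a non-zero element $\mu$.

Identify $T$ with $(\mathbb R/2\pi\mathbb Z)^n$, with coordinates $\xi$. After convolving with a narrow smooth probability density, we may assume that $\mu$ has a smooth non-zero density.

Let $A=\{|\xi_1|<\pi/2\}$. After a translation, the density is non-zero at some point of $\partial A$. If $\mu(A)=0$, apply a diffeomorphism supported near that point which pushes $\partial A$ to one side. So we may assume that $c_0:=\mu(A)\neq0$.

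Consider the gradient flow of $\cos2\xi_1+\cos\xi_2+\dots+\cos\xi_n$. Almost every point of $A$ converges to $P=(0,\dots,0)$. Almost every other point converges to $P'=(\pi,0,\dots,0)$. Pushing $\mu$ forward and passing to the limit shows that the functional $f\mapsto c_0(f(P)-f(P'))$ belongs to $\mathcal M$.

The group $\operatorname{Diff}_0(T)$ is transitive on ordered pairs of distinct points. Hence $\rho_T(f)\ge|c_0|\operatorname{osc}_Tf$. ∎

## 3. Averaging over tori

Fix an integer $0\le m\le n$ and an open set $U$. Theorem A uses only $m=n$ and $g=\mathrm{id}$ in what follows.

Let $W\subset U$ be a Darboux ball centred at $0$, relatively compact in a larger chart. Put $W_0=\frac1{10}W$. Write points as $z=(z',z'')\in\mathbb R^{2m}\times\mathbb R^{2(n-m)}$. We consider the following data.

* A torus $T=T'\times T''\subset W_0$, which is a product of $n$ embedded circles, one in each symplectic coordinate plane. Here $\dim T'=m$. A cut-off translation displaces $T$, so Proposition 3 applies.
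* A closed ball $\Omega\subset W_0\cap(\mathbb R^{2m}\times0)$ centred at $0$, with Lebesgue measure $dv$. For $m=0$, it is a point of mass one.
* A Hamiltonian diffeomorphism $g$, supported in $W_0$, with $gT=T$.

Cutting off linear Hamiltonians gives a smooth family $\tau_v\in\operatorname{Ham}(M)$, $v\in\Omega$, with $\tau_v(z)=z+v$ on $W_0$. Put $T_v=T+v$ and $g_v=\tau_vg\tau_v^{-1}$. Then $g_vT_v=T_v$.

**Lemma 4.** *There is a constant $C$ with the following property. Let $\Phi:\Omega\times T\to W$ be such that $(v,x)\mapsto\Phi(v,x)-x-v$ is $\frac12$-Lipschitz for the Euclidean distances. Then every continuous $f$ satisfies*
$$
\int_\Omega\max_{x\in T}|f(\Phi(v,x))|\,dv\le C|f|_{m,U}.
$$

*Proof.* The case $m=0$ is trivial, so let $m\geq1$. For two points $(v,x)$ and $(w,y)$, put $u=|(v-w,x''-y'')|$ and $d'=|x'-y'|$. Then
$$|\Phi(v,x)-\Phi(w,y)|\ge(u-d')-\tfrac12(u+d').$$
Consequently
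$$
|v-w|\le2|\Phi(v,x)-\Phi(w,y)|+3|x'-y'| . \tag{2}
$$

For a Riemannian ball $B$ of radius $r$, let $S(B)$ be the set of $v$ such that $\Phi(\{v\}\times T)$ meets $B$. We claim that $S(B)$ has measure at most $Cr^m$. This is clear for $r\ge1$.

For $r<1$, cover $T'$ by $O(r^{-m})$ sets of diameter at most $r$. The Euclidean diameter of $B\cap W$ is $O(r)$. By (2), $S(B)$ is therefore a union of $O(r^{-m})$ subsets of $\mathbb R^{2m}$ of diameter $O(r)$. This proves the claim.

If $\mathbf 1_U|f|\le\sum a_l\mathbf 1_{B_l}$, then $\max_x|f(\Phi(v,x))|\le\sum a_l\mathbf 1_{S(B_l)}(v)$. Integrate in $v$ and take the infimum. ∎

Now let $H_i$ and $K_i$ $m$-converge on $I\times U$. After passing to a subsequence, the functions
$$
\varepsilon_j(t)=\sum_{i\ge j}\big(|H_{i+1,t}-H_{i,t}|_{m,U}+|K_{i+1,t}-K_{i,t}|_{m,U}\big)
$$
are integrable on $I$.

Call $t\in I$ **good** if $\varepsilon_1(t)<\infty$ and, for every $j$,
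$$\frac1h\int_t^{t+h}\varepsilon_j(s)\,ds\to\varepsilon_j(t)\qquad(h\to0^+).$$
Almost every $t$ is good, and $\varepsilon_j(t)\to0$ at good times. The set of good times does not depend on $W$, $T$, $\Omega$ or $g$.

Fix a good $t$ and put
$$
a_i^s=\phi_{H_i}^{t+s}(\phi_{H_i}^t)^{-1},\qquad b_i^s=\phi_{K_i}^{t+s}(\phi_{K_i}^t)^{-1},\qquad\theta^h_{i,v}=(b_i^h)^{-1}g_v\,a_i^h\,g_v^{-1}.
$$

**Proposition 5.** *Suppose that there is $h_0>0$ such that, for all $h\in(0,h_0)$ and $v\in\Omega$, the sequence $(\theta_{i,v}^h)_i$ is negligible at $T_v$. Then*
$$
\int_\Omega\operatorname{osc}_{T_v}\big(H_{j,t}\circ g_v^{-1}-K_{j,t}\big)\,dv\le C\varepsilon_j(t),
$$
*where $C$ is independent of $j$.*

*Proof.* Fix $j$ and a small $h$, and let $A_v=\theta^h_{j,v}T_v$. Then $b_j^hA_v=g_va_j^hT_v$. For $i\ge j$, invariance of $\delta$ and Lemma 1 give
$$
\begin{aligned}
\delta(A_v,\theta_{i,v}^hT_v)&=\delta(b_i^hA_v,\,g_va_i^hT_v)\\
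&\le\delta(b_i^hA_v,b_j^hA_v)+\delta(a_j^hT_v,a_i^hT_v)\\
&\le2\int_0^h\Big(\max_{b_j^sA_v}|K_{i,t+s}-K_{j,t+s}|+\max_{a_j^sT_v}|H_{i,t+s}-H_{j,t+s}|\Big)ds .
\end{aligned}
$$

The sets over which these maxima are taken do not depend on $i$. They are parametrized by
$$(v,x)\mapsto b_j^s\theta^h_{j,v}(x+v)\qquad\text{and}\qquad(v,x)\mapsto a_j^s(x+v).$$
As $h\to0$, both maps converge to $(v,x)\mapsto x+v$ in $C^1$ on the convex set $\Omega\times\overline{W_0}$, uniformly in $s\in[0,h]$. So Lemma 4 applies to them once $h$ is below a threshold depending on $j$. Its constant does not depend on $j$.

Integrate over $v$, and use Lemma 2(4) and Fatou's lemma as $i\to\infty$. This yields
$$
\int_\Omega\ell_{T_v}(\theta^h_{j,v})\,dv\le C\int_t^{t+h}\varepsilon_j(s)\,ds. \tag{3}
$$
The integrand on the left is continuous in $v$, by Lemma 2(1) and 2(2).

Put $F_v=H_{j,t}\circ g_v^{-1}-K_{j,t}$. The path $h\mapsto\theta_{j,v}^h$ is generated by
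$$
(H_{j,t+h}\circ g_v^{-1}-K_{j,t+h})\circ b_j^h=F_v+O(h).
$$
By (1), $\theta^h_{j,v}$ is at Hofer distance $O(h^2)$ from $\phi^h_{F_v}$. Lemma 2(2) and Proposition 3 now give
$$
\lim_{h\to0^+}\ell_{T_v}(\theta^h_{j,v})/h=\rho_{T_v}(F_v)\ge c\operatorname{osc}_{T_v}F_v,
$$
with $c$ independent of $v$ and $j$. Divide (3) by $h$ and apply Fatou's lemma as $h\to0$. ∎

Let $E=\mathbb R^{2m}\times(\mathbb R\times0)^{n-m}$ be the standard coisotropic subspace of dimension $n+m$. A ball of radius $r$ meets $E\cap W$ in a set of $(n+m)$-dimensional volume $O(r^m)$. Hence
$$
\|f\|_{L^1(E\cap W)}\le C|f|_{m,U}. \tag{4}
$$
In particular, at a good time $t$, the sequences $H_{j,t}$ and $K_{j,t}$ converge on $E\cap W$ both in $L^1$ and almost everywhere.

**Lemma 6.** *Let continuous functions $u_j$ converge almost everywhere on $E\cap W$ to an integrable function $u$. Suppose that, for all $x,y$ in a neighbourhood of $0$ in $E$,*
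$$
\int_\Omega|u_j(x+v)-u_j(y+v)|\,dv\to0 . \tag{5}
$$
*Then $u$ is almost everywhere constant near $0$.*

*Proof.* Fix a small $w\in E$. By Fubini's theorem, for almost every small $x$, the sequence $u_j$ converges to $u$ at both $x+v$ and $x+w+v$ for almost every $v$. By (5) and Fatou's lemma, $u(x+w+v)=u(x+v)$ for almost every such $(x,v)$.

Thus $u(\cdot+w)=u$ almost everywhere on a fixed neighbourhood of $0$, for all small $w$. So the distributional gradient of $u$ vanishes near $0$. ∎

## 4. Proofs of Theorems A and C

### Proof of Theorem A

Take $m=n$ and $g=\mathrm{id}$. Centre $W$ at any point of $U$, and fix a good $t$.

In case (a), let $\nu$ be Hofer's norm. The maps $\theta^h_{i,v}=(b_i^h)^{-1}a_i^h$ converge uniformly to the identity, because $\operatorname{Homeo}(M)$ is a topological group.

In case (b), put $\alpha_i^t=(\phi^t_{K_i})^{-1}\phi^t_{H_i}$. Then $\theta_{i,v}^h$ is conjugate to $\alpha_i^{t+h}(\alpha_i^t)^{-1}$, so $\nu(\theta^h_{i,v})\to0$.

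In both cases, Proposition 5 applies to every product torus $T\subset W_0$. Any two points $x,y$ near $0$ lie on such a torus. Therefore $u_j=H_{j,t}-K_{j,t}$ satisfies (5). By Lemma 6 and the connectedness of $U$, its limit is almost everywhere constant on $U$. For almost every $t$, this limit is $H_t-K_t$. This proves the first assertion.

For the second assertion, normalization gives $H=K$. So $F_i=H_i-K_i$ tends to $0$ in $L^1$, and it is Cauchy for $N(F)=\int_0^1|F_t|_k\,dt$.

Let $R_\eta$ be the usual smoothing operators on $M$, defined by a partition of unity and convolution in charts. Each $R_\eta f$ is a finite sum of averages of cut-off translates of $f$. Hence $|R_\eta f|_k\le C|f|_k$ for continuous $f$, uniformly in $\eta$. It follows that
$$
N(R_\eta F_i)\le CN(F_i-F_j)+C_\eta\|F_j\|_{L^1}.
$$
Let $j\to\infty$, then $\eta\to0$, and finally $i\to\infty$. We obtain $N(F_i)\to0$. ∎

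### Proof of Theorem C

Let $\nu$ be Hofer's norm. By the local normal form for coisotropic submanifolds, each point of $Y$ is the centre of a Darboux ball $W\subset U$ with $Y\cap W=E\cap W$. Convergence in $L^1_{\rm loc}$ follows from (4). By Lemma 6 and the connectedness of $Y$, it suffices to prove (5) for $u_j=H_{j,t}$ at every good time $t$.

Suppose first that $m=n$. Then $\phi^t$ is the identity on $W$. Proposition 5 applies with $K_i=0$ and $g=\mathrm{id}$, and (5) follows as above.

Now let $m<n$, and take $K_i=H_i$. The plaques of the characteristic foliation are the sets $\{z'=\text{const}\}$ in $E\cap W$. A leaf contains only countably many plaques. So a continuous path in $W$ that stays in one leaf stays in one plaque.

Write $Q_r=(-r,r)^{2n}$. Choose $r$ with $Q_{5r}\subset W_0$, and let $\Omega$ have radius less than $r/2$. Choose an embedded circle $\Gamma\subset(-5r,5r)^2$ whose intersection with $(-3r,3r)^2$ is $(-3r,3r)\times\{0\}$.

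Given $x,y\in E\cap Q_{r/2}$, choose a product torus $T'\subset(-r/2,r/2)^{2m}$ through $x'$ and $y'$. Put $T=T'\times\Gamma^{n-m}$. Then $T_v\cap Q_{3r}$ is a union of plaques of $Y\cap Q_{3r}$.

The set $T\cap Q_{r/2}$ is connected. So there is a Hamiltonian diffeomorphism $g$, supported in $Q_{r/2}$, with $gT=T$ and $g(y)=x$. Each $g_v$ is supported in $Q_r$.

Let $a^s=\phi^{t+s}(\phi^t)^{-1}$. Choose $h_0$ so that, for $0\le s\le h_0$, the maps $(a^s)^{\pm1}$ move points of $Q_{2r}$ by less than $r$. We claim that $(a^h)^{-1}g_va^h$ maps $T_v$ into itself for $h<h_0$.

Let $z\in T_v$. If $a^hz\notin Q_r$, then $z$ is fixed. Otherwise $z\in Q_{2r}$, and the path $s\mapsto a^sz$ stays in $Q_{3r}$ and in one leaf. So $a^hz\in T_v\cap Q_r$, and hence $w=g_va^hz\in T_v\cap Q_r$. The same argument for the path $s\mapsto(a^s)^{-1}w$ gives $(a^h)^{-1}w\in T_v$. This proves the claim.

The maps $\theta^h_{i,v}$ converge uniformly to $(a^h)^{-1}g_va^hg_v^{-1}$, so they are negligible at $T_v$. Thus Proposition 5 applies.

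The function $H_{j,t}\circ g_v^{-1}-H_{j,t}$ vanishes on the non-empty set $T_v\setminus Q_r$. At $x+v$ it equals $H_{j,t}(y+v)-H_{j,t}(x+v)$. Its oscillation on $T_v$ therefore bounds the integrand in (5), and (5) follows. ∎

## 5. Proof of Theorem B

Let $X$ be one of the norms in Theorem B.

**Lemma 7.** *The norm $X$ has the following properties.*

* **(F1)** *$c\|f\|_{L^1}\le\|f\|_X\le C\|f\|_{C^\alpha}$ for some $\alpha\in(0,1)$.*
* **(F2)** *For smooth $u$ and a diffeomorphism $g$, we have $\|u\cdot(f\circ g)\|_X\le C\|f\|_X$. The constant depends only on bounds for $\|u\|_{C^1}$ and for the Lipschitz constants of $g^{\pm1}$.*
* **(F3)** *Let $Z$ be a compact subset of a chart, contained in finitely many parallel $n$-planes. Then there are smooth functions equal to $1$ near $Z$ with arbitrarily small $X$-norm.*

*Proof.* Properties (F1) and (F2) follow directly from the definitions. In the Sobolev case, take $\alpha\in(s,1)$.

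The $w$-neighbourhood of $Z$ is covered by $O(w^{-n})$ balls of radius $w$. This gives (F3) for $|\cdot|_k$ with $k>n$, for the logarithmic variant, and for $L^p$.

Now let $0<s<1$ and $sp\le n$. Take $\eta_0\in C_c^\infty(\mathbb R^n)$ equal to $1$ near $0$. The functions $\eta_0(2^l\cdot)$ tend to $0$ in $L^p$, and the $p$-th powers of their $W^{s,p}$ seminorms are proportional to $2^{l(sp-n)}$.

If $sp<n$, they tend to $0$ in $W^{s,p}(\mathbb R^n)$. If $sp=n$, then $p>1$, and they tend weakly to $0$ in this reflexive space. By Mazur's lemma, suitable finite convex combinations tend to $0$ in norm. In both cases we obtain functions $\eta$, equal to $1$ near $0$, with arbitrarily small support and norm.

For fixed $\beta\in C_c^\infty(\mathbb R^n)$, we have
$$\|\eta(x)\beta(y)\|_{W^{s,p}(\mathbb R^{2n})}\le C\|\eta\|_{W^{s,p}(\mathbb R^n)}.$$
To see this, split the difference of two products into two terms and use
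$$\int_{\mathbb R^n}(a^2+|y|^2)^{-(2n+sp)/2}\,dy=Ca^{-n-sp}.$$
Sum finitely many translates of $\eta(x)\beta(y)$ and multiply by a fixed cut-off in the chart. This gives (F3). ∎

The *$X$-length* of the path generated by $G$ is $\int\|G_t\|_X\,dt$. It is unchanged by right translation, by monotone reparametrization, and by reversal of the path. Concatenations are made smooth by stopping near the junctions.

Every point of $M$ is the centre of an arbitrarily small chart $Q_8=(-8,8)^{2n}$ in which $\omega$ is a constant multiple of the standard form. The multiple only rescales Hamiltonians by a fixed factor, so we ignore it in the next two lemmas.

For $\phi\in\operatorname{Ham}_c(Q_7)$, let $\lambda(\phi)$ be the infimum of the $X$-lengths of Hamiltonians with compact support in $Q_7$ that generate $\phi$. Then $\lambda$ is symmetric and subadditive. By (F2),
$$\lambda(g\phi g^{-1})\le C_g\lambda(\phi)\qquad\text{for }g\in\operatorname{Ham}_c(Q_7).$$

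**Lemma 8.** *There are $\psi\in\operatorname{Ham}_c(Q_7)$ with $\psi Q_1\cap Q_1=\emptyset$ and $\lambda(\psi)$ arbitrarily small.*

*Proof.* We first shear away all of $Q_1$ except thin tubes around finitely many Lagrangian planes. We then move the tubes. Use coordinates $(x,y)\in\mathbb R^n\times\mathbb R^n$.

**The shear.** Let $1/\epsilon$ be a large integer and let $0<w<\epsilon/2$. Mollifying the function $5\operatorname{dist}(\cdot,2\epsilon\mathbb Z)$ gives a smooth function $S$ on $\mathbb R$ with
$$
|S|\le5\epsilon,\qquad|S'|\le5,\qquad|S'(u)|=5\ \text{ whenever }\operatorname{dist}(u,\epsilon\mathbb Z)\ge w .
$$
Fix $\beta\in C_c^\infty(Q_7)$ equal to $1$ on $Q_6$. Let $\sigma$ be the time-one map of $\beta\sum_lS(x_l)$.

This Hamiltonian has $C^0$ norm $O(\epsilon)$ and bounded $C^1$ norm. By (F1), $\lambda(\sigma)\le C\epsilon^{1-\alpha}$, with $C$ independent of $\epsilon$ and $w$. Fix $\epsilon$ so that this bound is as small as desired.

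On $Q_1$, the map $\sigma$ preserves $x$ and replaces each $y_l$ by $y_l-S'(x_l)$. If $\operatorname{dist}(x_l,\epsilon\mathbb Z)\ge w$ for some $l$, the image point lies outside $Q_4$. Hence $\sigma Q_1\cap Q_4$ lies within sup-distance $w$ of
$$
Z=(\epsilon\mathbb Z\cap[-1,1])^n\times[-6,6]^n .
$$

By (F3), choose $\chi$ equal to $1$ on an open set $O\supset Z$, with $\|\chi\|_X$ as small as desired. Only now choose $w$, so small that $\sigma Q_1\cap Q_4\subset O$.

**The tubes.** Fix $G\in C_c^\infty(Q_4)$ equal to $2y_1$ on $Q_3$, independently of the choices above. Then $(\phi_G^1)^{-1}Q_1\subset\{x_1<-1\}$. Put
$$P_t=G\cdot\big(\chi\circ(\phi_G^{t})^{-1}\big).$$
The flow of $P$ agrees with that of $G$ on $O$, and it is the identity outside $Q_4$. By (F2), $\lambda(\phi^1_P)\le C\|\chi\|_X$.

Points of $\sigma Q_1\setminus Q_4$ are fixed by $\phi_P^1$. Points of $\sigma Q_1\cap Q_4$ have $|x_1|<1$ and are moved by $\phi_G^1$, so they land outside $Q_1$. Thus $\psi=\phi_P^1\sigma$ displaces $Q_1$. ∎

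**Lemma 9.** *If $\phi\in\operatorname{Ham}_c(Q_1)$ has zero Calabi invariant, then $\lambda(\phi)=0$.*

*Proof.* By Banyaga's theorem, it suffices to treat $\phi=[f,g]=fgf^{-1}g^{-1}$ with $f,g\in\operatorname{Ham}_c(Q_1)$.

Let $\psi$ displace $Q_1$. Then $\psi f^{-1}\psi^{-1}$ commutes with $g$, so $[f,g]=[[f,\psi],g]$. Therefore
$$
\lambda([f,g])\le(1+C_g)(1+C_f)\lambda(\psi).
$$
Now apply Lemma 8. ∎

### Proof of Theorem B

We first treat $K=0$. Fix $\eta>0$.

**Decomposing $H$.** Choose finitely many charts as above, each of diameter less than $\eta/2$, whose inner cubes $V_1,\dots,V_q$ (the images of $Q_1$) cover $M$. Order them so that each $V_a$ with $a>1$ meets an earlier one.

We can write $H=\sum_aH^a$, where $H^a$ is smooth, has compact support in $[0,1]\times V_a$, and has mean zero at each time. Indeed, start with a partition of unity. Then, for $a=q,\dots,2$, transfer the integral of the $a$-th piece to an earlier piece, using a bump function in the overlap.

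Divide $[0,1]$ into $N$ equal intervals, and let $J=[t_0,t_1]$ be one of them. The constants below do not depend on $N$ or $J$. Let $f^t$ and $g_a^t$ be the flows of $H$ and $H^a$ that start at the identity at time $t_0$.

By the composition formulas, the path
$$\zeta^t=(f^t)^{-1}g_1^t\cdots g_q^t,\qquad t\in J,$$
is generated by a Hamiltonian of spatial $C^1$ norm $O(1/N)$. So its $X$-length is $O(N^{-2})$. Moreover,
$$
(f^{t_1})^{-1}=\zeta^{t_1}\,(g_q^{t_1})^{-1}\cdots(g_1^{t_1})^{-1}.
$$

**Undoing the flow on $J$.** By Lemma 9, each $(g_a^{t_1})^{-1}$ is the endpoint of a path of $X$-length at most $N^{-2}$ supported in the $a$-th chart. Concatenate right translates of these $q$ paths and of $\zeta$. This gives a path $\kappa$ from the identity to $(f^{t_1})^{-1}$, of $X$-length $O(N^{-2})$.

At each moment only one factor is changing, and every completed factor is $O(1/N)$-close to the identity. So $\kappa$ stays within $C^0$ distance $\eta/2+O(1/N)$ of the identity.

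Choose a smooth positive majorant of the $X$-speed of $\kappa$, with integral $O(N^{-2})$. Parametrize $\kappa$ over $J$ proportionally to the integral of this majorant. Then precompose with a smooth monotone surjection of $J$ that is constant near the endpoints and has derivative at most $2$. The Hamiltonian $P_t$ of the resulting path $\kappa^t$ vanishes near $t_0$ and $t_1$, and it satisfies $\|P_t\|_X=O(1/N)$.

**Assembling the loops.** The path $f^t\kappa^t$, $t\in J$, is a loop based at the identity. It is generated by $H_t+P_t\circ(f^t)^{-1}$. These Hamiltonians agree with $H$ near the endpoints of the intervals, so they fit together smoothly on $[0,1]$. Subtract the mean at each time and call the result $G$.

By (F1) and (F2),
$$
\sup_t\|G_t-H_t\|_X=O(1/N),\qquad\sup_td_{C^0}(\phi_G^t,\mathrm{id})\le\eta/2+O(1/N),\qquad\phi_G^1=\mathrm{id}.
$$
For large $N$, both suprema are less than $\eta$. This proves the case $K=0$.

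**General $K$.** Apply the case just proved to the normalized Hamiltonian $(H_t-K_t)\circ\phi_K^t$, obtaining a sequence $G_i$. Set
$$H_{i,t}=K_t+G_{i,t}\circ(\phi_K^t)^{-1}.$$
Then $\phi^t_{H_i}=\phi_K^t\phi^t_{G_i}$, which gives the two assertions about the flows. By (F2), $\sup_t\|H_{i,t}-H_t\|_X\to0$. ∎

## 6. Proof of Corollary D

**Lemma 10.** *If $0<s<1$ and $sp>n$, then $|f|_n\le C\|f\|_{W^{s,p}}$ for all smooth $f$.*

*Proof.* It suffices to work on a half-open unit cube $Q\subset\mathbb R^{2n}$ in a chart. Write $f_D$ for the average of $f$ over $D$. For a dyadic subcube $D$ of side $2^{-l}$, $l\geq1$, with parent $\hat D$, put $a_D=|f_D-f_{\hat D}|$.

Jensen's inequality gives
$$
a_D^p\le C\,2^{l(2n-sp)}\iint_{D\times\hat D}\frac{|f(x)-f(y)|^p}{|x-y|^{2n+sp}}\,dx\,dy .
$$
Below, $\sum_D$ runs over the cubes of side $2^{-l}$. We obtain
$$
b_l:=\Big(2^{-ln}\sum_Da_D^p\Big)^{1/p}\le C\,2^{-l(sp-n)/p}\|f\|_{W^{s,p}}.
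$$

Dyadic averages converge to $f$ at every point. Also $a\le b+b^{1-p}a^p$ for $a\ge0$ and $b>0$. Therefore
$$
|f|\mathbf 1_Q\le|f_Q|\mathbf 1_Q+\sum_{l:\,b_l>0}\Big(b_l\mathbf 1_Q+b_l^{1-p}\sum_Da_D^p\mathbf 1_D\Big).
$$
Each cube lies in a ball of comparable radius. Hence
$$|f\mathbf 1_Q|_n\le C\Big(|f_Q|+\sum_lb_l\Big)\le C\|f\|_{W^{s,p}}.\qquad∎$$

We now prove the corollary case by case.

**The cases $k>n$, or $s<1$ and $sp\le n$.** Theorem B with $K=0$ and $H\ne0$ disproves uniqueness. With $H=0$ and $K$ arbitrary, it gives $d_X\equiv0$.

**The cases $k\le n$, or $s<1$ and $sp>n$.** Here $X$ dominates $|\cdot|_n$, using Lemma 10 in the Sobolev case. So uniqueness follows from Theorem A.

For non-degeneracy, let $\phi\neq\mathrm{id}$. Choose the data of Section 3 with $m=n$ and $U=M$, such that $\phi$ displaces $W$. Let $\nu$ be Hofer's norm. If $\phi_G^1=\phi$, then Lemma 1 with $G'=0$ gives, for every $v\in\Omega$,
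$$
0<e_\nu(T)\le\delta(\phi T_v,T_v)\le2\int_0^1\max_{T_v}|G_t|\,dt .
$$
Integrate over $v$ and apply Lemma 4. This bounds $\int_0^1|G_t|_n\,dt$ below by a positive constant independent of $G$.

**The case $s\ge1$.** This case is elementary, since $X$ dominates the $W^{1,1}$ norm. Write $X_G$ for the Hamiltonian vector field of $G$. For smooth $u$,
$$u\circ\phi_{H_i}^t-u=\int_0^tdu(X_{H_{i,\tau}})\circ\phi^\tau_{H_i}\,d\tau.$$
All the flows preserve volume, and so does their uniform limit $\phi^t$. Approximating the integrable function $du(X_H)$ by continuous functions, we may pass to the limit in $L^1(M)$:
$$
u\circ\phi^t-u=\int_0^tdu(X_{H_\tau})\circ\phi^\tau\,d\tau .
$$
Let $u$ run through the coordinates of an embedding of $M$ in Euclidean space. The identity shows that the path $\phi^t$ determines $dH_\tau$ for almost every $\tau$. So it determines the normalized limit $H$.

Finally, volume preservation gives
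$$\int_Md(x,\phi_G^1x)\,\omega^n\le C\int_0^1\|dG_t\|_{L^1}\,dt,$$
so $d_X$ is non-degenerate. ∎
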